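# Sharp bounds for singular Kähler–Einstein potentials in families

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the optimal leading term in the uniform estimate of Di Nezza–Guedj–Guenancia for degenerate complex Monge–Ampère equations. We then bound the Kähler–Einstein potentials of any one-parameter stable family from below by a sum of log-log terms attached to its log canonical centers. There is no loss in the exponents, and the central fiber may be reducible. On a fixed variety we prove the corresponding upper bound at the general point of every center. This determines the potential up to a bounded function near every isolated non-klt point.

## Introduction

Stable varieties compactify the moduli space of canonically polarized manifolds, and each of them carries a unique Kähler–Einstein metric [BG14]. Its potential is locally bounded where the singularities are klt [Son17] and tends to $-\infty$ elsewhere. This article is about the rate at which it does so, on one variety and along a degeneration.

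On a log resolution, the potential solves
$$(\omega+dd^c\varphi)^n=e^{\varphi}\prod_i|s_i|^{2a_i}\,dV,$$
where

- $\omega$ is a semi-positive form of positive volume;
- the sections $s_i$ cut out a simple normal crossing (snc) divisor;
- the discrepancies $a_i$ are at least $-1$.

Di Nezza, Guedj and Guenancia [DGG23, DGG26] study this equation by means of an explicit uniform estimate. We sharpen first that estimate and then its consequence for stable families.

### The uniform estimate

The hypotheses of our first result are those of [DGG23, Theorem A]. Theorem 1.1 extends it to big classes.

**Theorem A.** *Let $\omega$ be a closed semi-positive form of volume $V>0$ on a compact Kähler manifold $X$ of dimension $n$. Let $\nu$ and $\mu=g\nu$ be probability measures, let $1<p\le\infty$ and $1/p+1/q=1$. Suppose that, for some $\alpha,A,C>0$,*

- (H1) $\int_X e^{-\alpha(\psi-\sup\psi)}d\nu\le A$ *for every* $\psi\in\mathrm{PSH}(X,\omega)$;
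- (H2) $\|g\|_{L^p(\nu)}\le C$.

*Put $\ell=\log C+q^{-1}\log A$. The solution of $V^{-1}(\omega+dd^c\varphi)^n=\mu$ with $\sup\varphi=0$ satisfies $\varphi\ge -M$, where*
$$M=\frac{\log A+q\log C}{\alpha}+\frac{nq}{\alpha}\Big(\log\big(2+\tfrac{\ell}{n}\big)+3\Big).$$
*Neither the coefficient of $\log A$ nor that of $\log C$ can be lowered.*

The constant in [DGG23] grows like $(CA^{1/q})^{1+1/n}$. Logarithmic growth with a larger coefficient can be extracted from it by scaling (Remark 1.3). What Theorem A adds is the exact leading term.

### Stable families

Let $\pi:\mathcal X\to\mathbb D$ be a proper surjective map of relative dimension $n$ from a normal complex space to the disk, and let $\Delta$ be an effective $\mathbb Q$-divisor. We call this a *stable family* if $(\mathcal X,\Delta+X_0)$ is log canonical (lc) and $K_{\mathcal X/\mathbb D}+\Delta$ is relatively ample. Let $\varphi_t$ be the Kähler–Einstein potential of $X_t$, relative to a fixed smooth metric on this $\mathbb Q$-line bundle.

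Fix a log resolution $f:\mathcal Y\to\mathcal X$ and write
$$K_{\mathcal Y}=f^*(K_{\mathcal X}+\Delta+X_0)+\sum a_iE_i .$$
An *lc stratum* is an irreducible component $S$ of an intersection of divisors $E_i$ with $a_i=-1$. Its image is an *lc center*. For an irreducible analytic set $W$, put $\dim_\pi W=\dim W$ if $W$ lies over $0$, and $\dim_\pi W=\dim W-1$ if it dominates $\mathbb D$. Define
$$\kappa(S)=(n-\dim_\pi S)+(n-\dim_\pi f(S)),\qquad Z_k=\bigcup_{\kappa(S)\ge k}f(S)\quad(1\le k\le 2n).$$
Finally let $L_W=\max\{1,-\log\operatorname{dist}(\cdot,W)\}$, with $L_\emptyset=1$.

**Theorem B.** *For every stable family there is a constant $C$ such that, for all small $t$, including $t=0$,*
$$\varphi_t\ \ge\ -\sum_{k=1}^{2n}\log L_{Z_k}-C\qquad\text{on }X_t .$$

**Corollary C.** *Let $\kappa=\max_S\kappa(S)$, and let $(s=0)$ be a divisor containing $Z_1$, with $|s|<1/e$. Then, uniformly for small $t$,*
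$$\varphi_t\ge-\kappa\log(-\log|s|)-C .$$

Suppose that $\Delta=0$ and that $X_0$ is irreducible. Let $\nu_{\mathcal X}$ be the largest number of exceptional divisors with $a_i=-1$ through one point, minimized over semistable models. Theorem E of [DGG23], as corrected in [DGG26], is the last inequality with coefficient $n+\nu_{\mathcal X}+\varepsilon$; see also [SSW20]. One always has $\kappa\le n+\nu_{\mathcal X}$. So Corollary C removes both the $\varepsilon$ and the irreducibility assumption, and it often lowers the coefficient further. Theorem B is finer still, since each center contributes only at its own scale (Example 3.4).

### Stable varieties

Let $(X,\Delta)$ be a projective lc pair with $K_X+\Delta$ ample. Theorem B applies to the constant family. A non-normal stable variety is covered by passing to its normalization, with the conductor as boundary.

For an lc center $Z$, let $r(Z)$ be the largest codimension of an lc stratum with image $Z$, and set
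$$\kappa(Z)=\operatorname{codim}Z+r(Z).$$
The integer $r(Z)$ does not depend on the resolution. It is the largest rational rank of a quasi-monomial valuation with center $Z$ and log discrepancy zero.

**Theorem D.** *Let $\varphi$ be the Kähler–Einstein potential of $(X,\Delta)$ and let $Z$ be an lc center.*

1. *Near a general point of $Z$ we have $\varphi\le-\kappa(Z)\log L_Z+C$.*
2. *If $Z$ is an irreducible component of the non-klt locus, then $\varphi=-\kappa(Z)\log L_Z+O(1)$ near a general point of $Z$. In particular, near any isolated non-klt point $x$,*
$$\varphi=-\big(n+r(x)\big)\log\big(-\log\operatorname{dist}(\cdot,x)\big)+O(1).$$
3. *For every non-klt pair $(X,\Delta)$, the coefficient $\kappa$ in Corollary C is the smallest possible.*

The closest earlier work is due to Tang [Tan26] and concerns a fixed stable variety. Theorem A there replaces the $\varepsilon$-loss of [DGG26] by a sum of iterated logarithms, which is still unbounded. Theorems B and C there require a resolution whose exceptional divisors all have discrepancy $-1$, together with further conditions. They give an upper bound with coefficient $n-\dim X_{\rm sing}+1$. When the resolution $f$ is a sequence of blow-ups with smooth centers, they also give a lower bound without loss, with coefficient $n+\nu_X(f)$. Here $\nu_X(f)$ is the largest codimension of an lc stratum. Tang singles out divisors of discrepancy $>-1$ as the main obstacle to upper bounds. Theorem D makes no assumption on the resolution.

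Earlier, Datar–Fu–Song [DFS23] obtained a lower bound with coefficient $2n+\varepsilon$ for local solutions at isolated singularities. Guenancia–Wu [GW16] described the metric at double crossings.

We do not prove the reverse of the inequality in Theorem B at points where several centers meet, nor uniformly in $t$.

## 1. The optimal constant

Let $\theta$ be a smooth closed form in a big class on a compact Kähler manifold $X$. Write $V_\theta=\sup\{u\in\mathrm{PSH}(X,\theta):u\le0\}$, which vanishes when $\theta\ge0$. We denote by $\mathrm{MA}$ the non-pluripolar Monge–Ampère measure divided by the volume of the class, and by $\mathcal E$ the set of potentials of full mass.

**Theorem 1.1.** *Assume (H1) for $\theta$-psh functions, and (H2). The solution $\varphi\in\mathcal E$ of $\mathrm{MA}(\varphi)=\mu$ with $\sup\varphi=0$ satisfies $V_\theta-M\le\varphi\le V_\theta$, with $M$ as in Theorem A.*

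### 1.1. Preliminaries

We use three standard results.

- *Existence* [BEGZ10, Theorem A]. A probability measure that charges no pluripolar set equals $\mathrm{MA}(\varphi)$ for a unique $\varphi\in\mathcal E$ with $\sup\varphi=0$.
- *Comparison* [BEGZ10, Corollary 2.3]. If $\varphi\in\mathcal E$ and $w$ is $\theta$-psh, then $\int_{\{\varphi<w\}}\mathrm{MA}(w)\le\int_{\{\varphi<w\}}\mathrm{MA}(\varphi)$.
- *Domination* [DDL18, Proposition 2.4]. If moreover $w\le\varphi$ almost everywhere for $\mathrm{MA}(\varphi)$, then $w\le\varphi$ everywhere.

### 1.2. Proof of Theorem 1.1

We combine the level set iteration of [Koł98, EGZ09] with an auxiliary equation supported on a sublevel set, an idea taken from Guo–Phong–Tong [GPT23].

Put $a=\alpha/q$. Hölder's inequality gives $\int e^{-a\psi}d\mu\le e^\ell$ for every $\theta$-psh $\psi$ with $\sup\psi=0$. Hence $\ell\ge0$, the measure $\mu$ charges no pluripolar set, and
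$$\mu(\psi<-s)\le e^{\ell-as}.\tag{1.1}$$
Let $F(s)=\mu(\varphi<V_\theta-s)$. We claim that, for $0<m<1$ and $\tau>0$,
$$F(s)\le m^n\quad\Longrightarrow\quad F(s+\tau)\le e^{\ell-a\tau/m}.\tag{1.2}$$

By continuity in $m$, we may assume $0<F(s)<m^n$. Solve
$$\mathrm{MA}(\psi)=F(s)^{-1}\mathbf 1_{\{\varphi<V_\theta-s\}}\,\mu,\qquad\sup\psi=0,$$
and set $w=m\psi+(1-m)V_\theta-s$. The set $\{\varphi<w\}$ lies in $\{\varphi<V_\theta-s\}$, and $\mathrm{MA}(w)\ge m^n\mathrm{MA}(\psi)$. Comparison yields
$$\frac{m^n}{F(s)}\,\mu(\varphi<w)\le\mu(\varphi<w),$$
so $\mu(\varphi<w)=0$. Therefore $\varphi-V_\theta+s\ge m(\psi-V_\theta)\ge m\psi$ almost everywhere for $\mu$. Now (1.2) follows from (1.1).

Set $N=2+\ell/n$ and $m_j=e^{-j}/N$, and define
$$s_0=a^{-1}(\ell+n\log N),\qquad s_{j+1}=s_j+a^{-1}m_j\big(\ell+n\log N+n(j+1)\big).$$
By (1.1), $F(s_0)\le m_0^n$. By (1.2) and induction, $F(s_j)\le m_j^n$ for all $j$. With $b=e/(e-1)<2$,
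$$a(\lim s_j-s_0)=\frac nN\big[b(N-2+\log N)+b^2\big]\le nb\Big(1+\frac{\log N}{N}\Big)\le3n .$$
Thus $F(M)=0$, and domination gives $\varphi\ge V_\theta-M$. ∎

The next example completes the proof of Theorem A.

**Example 1.2.** On $\mathbb P^n$ take $\omega=dd^c\log(1+|z|^2)$ and
$$\varphi_R=\log\frac{e^{-R}+|z|^2}{1+|z|^2},\qquad\mu_R=\mathrm{MA}(\varphi_R).$$
Then $\sup\varphi_R=0$ and $\inf\varphi_R=-R$. Let $\mu_0$ satisfy (H1) with constants $\alpha,A_0$.

The form $\omega+dd^c\varphi_R$ is the pull-back of $\omega$ by a dilation. If $\psi$ is $\omega$-psh with $\sup\psi=0$, then $\psi-\varphi_R$ is psh with respect to this form and has non-negative supremum. Hence $\int e^{-\alpha\psi}d\mu_R\le A_0e^{\alpha R}$.

For $e^{-\alpha R}\le\varepsilon\le1$, take $\mu=\mu_R$ and $\nu=(1-\varepsilon)\mu_0+\varepsilon\mu_R$. Then (H1) and (H2) hold with $A=2A_0\varepsilon e^{\alpha R}$ and $C=\varepsilon^{-1/q}$, and
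$$\alpha^{-1}(\log A+q\log C)=R+O(1).$$
The choices $\varepsilon=1$ and $\varepsilon=e^{-\alpha R}$ show that both coefficients are optimal.

**Remark 1.3.** If $\ell\ge1$, Jensen's inequality shows that $\mu$ satisfies (H1) for the form $\omega/\ell$, with constants $(a,e)$. So [DGG23, Theorem A] already implies $\|\varphi\|_\infty\le C(n,a)\,\ell$. In Section 3 we only use that $M$ does not depend on the volume of the class, which is also true of their constant.

## 2. Uniform integrability in logarithmic charts

We cut the fibers of a stable family into dyadic pieces and verify (H1) for each piece, after projecting it to $(\mathbb P^1)^n$. The projective lines get different weights, according to the scales of the piece. Logarithmic boxes, and Skoda estimates with an exponent inversely proportional to the scale, were used by Y. Li [Li20] for Calabi–Yau degenerations.

### 2.1. Notations

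**Setting 2.1.** We are given a stable family and a projective log resolution $f$, as in the introduction. The snc divisor $E=\sum E_i$ contains the exceptional locus and the preimages of $\Delta$ and $X_0$. We fix a smooth metric on $K_{\mathcal X/\mathbb D}+\Delta$ with relatively Kähler curvature $\omega$.

We shrink $\mathbb D$ freely and omit $f^*$. Multiplying the metric by $e^{-C|t|^2}$ changes $\varphi_t$ by a bounded amount, so we may assume that $\omega$ is Kähler on $\mathcal X$. In Sections 2 and 3, the constants $c,C>0$ depend only on these data.

For $t\ne0$, let $Y_t$ be the fiber of $\mathcal Y$, which is smooth. Let $Y_0$ be the disjoint union of the strict transforms of the components of $X_0$. A local generator $\Omega$ of $l(K_{\mathcal X/\mathbb D}+\Delta)$ defines the *adapted measure* $\mu_t=|\Omega\wedge\bar\Omega|^{1/l}/|\Omega|^{2/l}$ on $Y_t\setminus\{\text{poles}\}$, which we extend by zero. By [BG14], on each component of $Y_t$ the potential $\varphi_t$ is the unique solution of full mass of
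$$(\omega+dd^c\varphi_t)^n=e^{\varphi_t}\mu_t .\tag{2.1}$$

At each point $y\in f^{-1}(X_0)$ we choose centered coordinates $z_0,\dots,z_n$ in which $E$ is a union of coordinate hyperplanes and
$$t=z^m=\prod z_b^{m_b}.$$
Let $a_b$ be the coefficient of $\{z_b=0\}$, with $a_b=0$ if this is not a component of $E$. We also choose a neighborhood $U$ of $f(y)$ and a closed embedding $F$ of $U$ into a Euclidean ball of radius $3$, with $F(f(y))=0$. The chart is taken so small that $|F|<1$ on it.

If $m_0>0$, then $\bigwedge_{b\ge0}dz_b/z_b=m_0^{-1}(dt/t)\wedge\bigwedge_{b\ge1}dz_b/z_b$. Hence
$$\mu_t\asymp\prod_{b=0}^n|z_b|^{2(a_b+1)}\ \bigwedge_{b=1}^n\frac{i\,dz_b\wedge d\bar z_b}{|z_b|^2}.\tag{2.2}$$
This also holds on a component $\{z_0=0\}$ of $Y_0$, where $m_0=1$, $a_0=-1$, and the factor of index $0$ is read as $1$.

### 2.2. Pieces and boxes

For each chart, fix a large power $W_*$ of $2$. Finitely many of the polydisks $\{|z_b|\le e^{-W_*}\ \forall b\}$ cover $f^{-1}(X_t)$ for all small $t$. A *piece* is a non-empty set
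$$P=\{z\in Y_t:\ W_b\le-\log|z_b|<2W_b\ \text{ for all } b\}$$
in one of these charts, where the $W_b\ge W_*$ are powers of $2$. When $t=0$, the piece lies on a component $\{z_0=0\}$ of $Y_0$; we then drop the condition for $b=0$ and put $W_0=\infty$. The pieces cover $Y_t$ up to a $\mu_t$-null set.

Given $P$, relabel the coordinates so that $m_0>0$ and $W_0\ge W_b$ whenever $m_b>0$. Then $W_0\asymp-\log|t|$. Next list the indices as $b_1,\dots,b_{n+1}$ so that the numbers $T_i=W_{b_i}$ are non-increasing and $0$ precedes every other index with $m_b>0$. The chart, the labeling and the ordering form the *type* of $P$. There are finitely many types.

For $z^*\in P$ and $\zeta\in\mathbb C^n$, set
$$\gamma(\zeta)=\Big(z_0^*e^{-\sum_{b\ge1}m_b\zeta_b/m_0},\ z_1^*e^{\zeta_1},\dots,z_n^*e^{\zeta_n}\Big).$$
We take $W_*$ so large that $\gamma$ maps the ball $B_R$, with $R=20n\max m_b$, into a fixed compact subset of the chart. The image lies in $Y_t$. Under $\gamma$, the vector field $\partial/\partial\zeta_b$ corresponds to
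$$\xi_b=z_b\partial_{z_b}-\tfrac{m_b}{m_0}z_0\partial_{z_0},\qquad 1\le b\le n.$$

The *box* $\gamma(B_1)$ is a unit ball for the flat metric $\sum_{b\ge1}|dz_b/z_b|^2$ on the fiber. A maximal $1$-separated subset of $P$ therefore gives a cover of $P$ by at most $C\prod_{b\ge1}W_b$ boxes. Let $\sigma_P$ be the average, over these boxes, of the image under $\gamma$ of normalized Lebesgue measure on $B_1$. It is a probability measure, and (2.2) gives
$$\mathbf 1_P\,\mu_t\le C\,e^{-2\sum_b(a_b+1)W_b}\prod_{b\ge1}W_b\cdot\sigma_P ,\tag{2.3}$$
with the convention $0\cdot\infty=0$.

### 2.3. The projection

Put $S_i=\{z_{b_1}=\dots=z_{b_i}=0\}$, so that $S_0$ is the whole chart. Let $d_i$ be the generic rank on $S_i$ of the matrix $(\xi_bF)_{1\le b\le n}$. By semicontinuity of the rank,
$$n=d_0\ge d_1\ge\dots\ge d_{n+1}=0 .$$

If $0\in\{b_1,\dots,b_i\}$, the fields $\xi_b$ generically span the tangent space of $S_i$. Otherwise $m_{b_1}=\dots=m_{b_i}=0$, and they generically span its relative tangent space over $\mathbb D$. So if $S_i$ is an open subset of an lc stratum $S$, then
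$$d_i=\dim_\pi f(S).\tag{2.4}$$

For each type, fix generic linear combinations $h_1,\dots,h_n$ of the components of $F$. For all $j\le d_i$, the matrix $(\xi_bh_a)_{a\le j,\,b\le n}$ then has generic rank $j$ on $S_i$. Define weights
$$\tau_j=T_i\quad\text{for } d_i<j\le d_{i-1}.$$
They are finite, since $d_1=n$ when $t=0$. For such $i$ and $j$, fix a $j\times j$ minor $J_j$ of $(\xi_bh_a)_{a\le j}$ that does not vanish identically on $S_{i-1}$.

We shall use the uniform form of Skoda's theorem [Zer01]. For an $L^1_{\rm loc}$-compact family of psh functions $v$ on a ball and a smaller ball $B'$, there is $\alpha>0$ such that the integrals $\int_{B'}e^{-\alpha v}$ are uniformly bounded. The same holds on $\mathbb P^1$ for $\omega_{FS}$-subharmonic functions with supremum zero.

**Lemma 2.2.** *There is $\alpha_1\in(0,1]$ such that, for every piece $P$, every $z^*\in P$ and every $j$,*
$$\int_{B_1}|J_j\circ\gamma|^{-\alpha_1/\tau_j}\le C .$$

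*Proof.* The Taylor series of $J_j$ contains a monomial $z^\beta$ involving only $z_{b_i},\dots,z_{b_{n+1}}$. It satisfies $|(z^*)^\beta|\ge e^{-2|\beta|\tau_j}$.

Expand $\vartheta\mapsto J_j(\gamma(\sqrt{-1}\,\vartheta))$ in a Fourier series on $[0,2\pi m_0]^n$. Two monomials have the same frequency exactly when their exponents differ by an integer multiple of $m'=m/\gcd(m)$. So the Fourier coefficient to which $z^\beta$ contributes equals
$$(z^*)^{\beta'}\,G\big((z^*)^{m'}\big),$$
where $\beta'\le\beta$ componentwise and $G$ is a holomorphic germ with $G(0)\ne0$. Both $\beta'$ and $G$ depend only on $J_j$ and $\beta$.

Since $|(z^*)^{m'}|=|t|^{1/\gcd(m)}$ is small, this coefficient has modulus at least $e^{-C\tau_j}$. Thus the psh function $\tau_j^{-1}\log|J_j\circ\gamma|$ is at most $C$ on $B_R$ and at least $-C$ somewhere in $B_{R/2}$. Such functions lie in a compact family, and Skoda's theorem applies. ∎

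On $(\mathbb P^1)^n$ consider the Kähler form $\omega_\tau=\sum_j\tau_j^{-1}\mathrm{pr}_j^*\omega_{FS}$, and view $h=(h_1,\dots,h_n)$ as a map to $(\mathbb P^1)^n$.

**Proposition 2.3.** *There are $\alpha,A>0$, independent of $t$ and $P$, such that $h_*\sigma_P$ satisfies (H1) for $\omega_\tau$.*

*Proof.* It suffices to treat one box. Let $\psi$ be $\omega_\tau$-psh with $\sup\psi=0$, and put
$$\psi_j(x_1,\dots,x_j)=\sup_{x_{j+1},\dots,x_n}\psi,\qquad v_j=\tau_j(\psi_j-\psi_{j-1}).$$
Here $\psi_0=0$ and $\psi_n=\psi$. For almost every $(x_1,\dots,x_{j-1})$, the function $v_j$ is $\omega_{FS}$-subharmonic in $x_j$ with supremum zero. By Skoda's theorem and Fubini's theorem, there is $\alpha_0>0$ such that $e^{-\alpha_0v_j}$ has uniformly bounded integral on any fixed bounded subset of $\mathbb C^j$.

Let $H=(h_1,\dots,h_j)\circ\gamma$. Freeze the $n-j$ variables $\zeta_b$ that do not occur in the minor $J_j$. In the remaining variables, $H$ has Jacobian $J_j\circ\gamma$. The number of isolated points in its fibers over $B_1$ is bounded independently of $z^*$ and of the frozen variables. Indeed, the fibers of a projection of a relatively compact subanalytic set have a bounded number of connected components [BM88, Theorem 3.14], and $H$ is analytic in $(z^*,\zeta)$ near a compact set. A change of variables now gives
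$$\int_{B_1}e^{-\alpha_0v_j\circ H}\,|J_j\circ\gamma|^2\le C .$$

Take $\varepsilon=\alpha_1/(4\tau_j)$. By Hölder's inequality and Lemma 2.2,
$$\int_{B_1}e^{-\varepsilon\alpha_0v_j\circ H}\le\Big(\int_{B_1}e^{-\alpha_0v_j\circ H}|J_j\circ\gamma|^2\Big)^{\varepsilon}\Big(\int_{B_1}|J_j\circ\gamma|^{-\frac{2\varepsilon}{1-\varepsilon}}\Big)^{1-\varepsilon}\le C .$$
We have $\varepsilon\alpha_0v_j=\frac14\alpha_0\alpha_1(\psi_j-\psi_{j-1})$ and $\psi=\sum_j(\psi_j-\psi_{j-1})$. Hölder's inequality with $n$ factors gives the result, with $\alpha=\alpha_0\alpha_1/(4n)$. ∎

## 3. Stable families

As in [DGG23], we compare $\varphi_t$ with a subsolution that is the sum of a log-log term and a bounded correction. We construct the correction separately at each scale and glue the results with bounded overlap. This is what avoids the loss.

### 3.1. Potentials for the truncated measures

To a piece $P$ we attach the number
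$$\Gamma_P=e^{-2\sum_b(a_b+1)W_b}\prod_{b\ge1}W_b\prod_{j=1}^n\tau_j .$$

**Lemma 3.1.** *There is a $\frac12\omega$-psh function $u_P$ on $Y_t$ with $-1\le u_P\le0$ and*
$$(\tfrac12\omega+dd^cu_P)^n\ge c\,\Gamma_P^{-1}\,\mathbf 1_P\,\mu_t .$$

*Proof.* By Proposition 2.3 and Theorem A, there is an $\omega_\tau$-psh function $\psi$ with $-C\le\psi\le0$ and
$$(\omega_\tau+dd^c\psi)^n=c_n\prod_j\tau_j^{-1}\cdot h_*\sigma_P .$$
The function $v=\psi\circ h+\sum_j\tau_j^{-1}\log(1+|h_j|^2)$ is psh and uniformly bounded on $U$. At $\sigma_P$-almost every point, $h|_{Y_t}$ is a local biholomorphism, by Lemma 2.2 with $j=n$. Consequently
$$(dd^cv)^n\ge c_n\prod_j\tau_j^{-1}\cdot\sigma_P\quad\text{on } Y_t .$$

Subtract a constant so that $-C_1\le v\le0$. Fix a smooth function $\chi$ on $\mathcal X$ that equals $|F|^2-2$ on $\{|F|\le2\}$, is non-negative elsewhere, and is constant outside a compact subset of $U$. Let $\tilde v=\max(v,C_1\chi)$ on $\{|F|<2\}$ and $\tilde v=C_1\chi$ elsewhere. This function is uniformly bounded and $C\omega$-psh, and it equals $v$ on the chart. A fixed small multiple of $\tilde v$, minus a constant, has the required properties by (2.3). ∎

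Let $(s_{k,j})_j$ generate the ideal of $Z_k$ twisted by an ample line bundle, with $\sum_j|s_{k,j}|^2\le1$. Set $L_k=1-\varepsilon\log\sum_j|s_{k,j}|^2$, or $L_k=1$ if $Z_k$ is empty. For a fixed small $\varepsilon$, the function $-L_k$ is $\frac1{4n}\omega$-psh. By the Łojasiewicz inequality, $L_k\asymp L_{Z_k}$.

For $\lambda\in[1,\infty)^{2n}$, write
$$\Pi_\lambda=\prod_k\lambda_k,\qquad K_\lambda=\{L_k\le\lambda_k\ \text{ for all } k\}\subset Y_t .$$

**Lemma 3.2.** *Uniformly in $t$ and $\lambda$,*
$$\sum_{P\cap K_\lambda\ne\emptyset}(\Gamma_P/\Pi_\lambda)^{1/n}\le C .$$

*Proof.* We may fix the type. Put $\epsilon_i=0$ if $b_i=0$ and $\epsilon_i=1$ otherwise, and let $\kappa_i=\epsilon_1+\dots+\epsilon_i+n-d_i$. Then $0=\kappa_0\le\kappa_1\le\dots\le\kappa_{n+1}=2n$, and $\kappa_i>\kappa_{i-1}$ whenever $b_i\ne0$. Moreover
$$\Gamma_P=e^{-2\sum_b(a_b+1)W_b}\prod_{i=1}^{n+1}T_i^{\kappa_i-\kappa_{i-1}} .$$

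Let $r\ge0$ be maximal with $a_{b_1}=\dots=a_{b_r}=-1$. If $r\le n$, the exponential factor is at most $e^{-2cT_{r+1}}$, and it absorbs all the factors with $i>r$. Hence
$$\Gamma_P\le C\,e^{-cT_{r+1}}\prod_{i\le r}T_i^{\kappa_i-\kappa_{i-1}},$$
where the exponential is omitted if $r=n+1$.

For $1\le i\le r$, the set $S_i$ is open in an lc stratum $S$ with $\dim_\pi S=n-\epsilon_1-\dots-\epsilon_i$. By (2.4), $\kappa(S)=\kappa_i$. So $f(S_i)\subset Z_k$ for all $k\le\kappa_i$. Every point of $P$ is within distance $Ce^{-T_i}$ of $S_i$. If $P$ meets $K_\lambda$, it follows that
$$T_i\le C\lambda_k\qquad\text{for } 1\le k\le\kappa_i .$$

We use this for $\kappa_{i-1}<k<\kappa_i$, and also for $k=\kappa_i$ when $b_i=0$ and $\kappa_i>\kappa_{i-1}$. Since every $\lambda_k\ge1$, we obtain
$$\frac{\Gamma_P}{\Pi_\lambda}\le C\,e^{-cT_{r+1}}\prod_{i\le r,\ b_i\ne0}\frac{T_i}{\lambda_{\kappa_i}} .$$

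Now sum the $n$-th roots. For fixed $t$, the number $W_0$ takes boundedly many values. Each $T_i$ in the product runs over powers of $2$ bounded by $C\lambda_{\kappa_i}$, which gives a bounded geometric sum. The sum of $e^{-cT_{r+1}/n}$ over all powers of two $T_{r+1}\ge\dots\ge T_{n+1}$ converges. ∎

**Proposition 3.3.** *For all $\lambda$ and all small $t$, there is a $\frac12\omega$-psh function $u_\lambda$ on $Y_t$ with $-1\le u_\lambda\le0$ and*
$$(\tfrac12\omega+dd^cu_\lambda)^n\ge c\,\Pi_\lambda^{-1}\,\mathbf 1_{K_\lambda}\,\mu_t .$$

*Proof.* For the pieces meeting $K_\lambda$, put $\varepsilon_P=C^{-1}(\Gamma_P/\Pi_\lambda)^{1/n}$, so that $\sum\varepsilon_P\le1$. The series $u_\lambda=\sum\varepsilon_Pu_P$ converges uniformly. By multilinearity,
$$(\tfrac12\omega+dd^cu_\lambda)^n\ge\sum\varepsilon_P^n\,(\tfrac12\omega+dd^cu_P)^n .$$
Lemma 3.1 concludes the proof. ∎

### 3.2. Proof of Theorem B

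**Step 1.** *Tangent functions.* Set
$$\Phi=-\sum_k\log L_k,\qquad\ell_\lambda=\sum_k\Big(1-\log\lambda_k-\frac{L_k}{\lambda_k}\Big).$$
Both functions are $\frac12\omega$-psh. For $\Phi$, this holds because $x\mapsto-\log(-x)$ is convex with derivative in $(0,1]$ on $(-\infty,-1]$. Off $Z_1$,
$$\Phi-\ell_\lambda=\sum_kH(L_k/\lambda_k),\qquad H(x)=x-1-\log x\ge0 .$$

From now on the $\lambda_k$ are powers of $2$. The sets $Q_\lambda=\{\lambda_k/2<L_k\le\lambda_k\ \forall k\}\subset K_\lambda$ partition $Y_t\setminus f^{-1}(Z_1)$. Note that $f^{-1}(Z_1)$ contains no component of $Y_t$. On $Q_\lambda$ we have $\Phi-\ell_\lambda\le2nH(1/2)<n$.

**Step 2.** *Gluing.* The function
$$\Phi_\lambda=\max\{\Phi,\ \ell_\lambda+u_\lambda+n+1\}$$
is $\omega$-psh and lies between $\Phi$ and $\Phi+n+1$. It equals $\ell_\lambda+u_\lambda+n+1$ on the open set $\{\Phi-\ell_\lambda<n\}$, which contains $Q_\lambda$. It equals $\Phi$ where $\Phi-\ell_\lambda\ge n+1$.

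The function $H$ is proper on $(0,\infty)$. So there is $N=N(n)$ such that every point off $Z_1$ has a neighborhood on which $\Phi_\lambda=\Phi$ for all but at most $N$ values of $\lambda$. Put
$$\Psi=\Phi+\frac1N\sum_\lambda(\Phi_\lambda-\Phi).$$
Locally off $Z_1$, this is a convex combination of $\Phi$ and finitely many $\Phi_\lambda$. It satisfies $\Phi\le\Psi\le\Phi+n+1$, so it extends to an $\omega$-psh function on $Y_t$.

Near $Q_\lambda$ we have $\omega+dd^c\Psi\ge N^{-1}(\frac12\omega+dd^cu_\lambda)$. On $Q_\lambda$ we have $e^\Phi\le4^n\Pi_\lambda^{-1}$. By Proposition 3.3,
$$(\omega+dd^c\Psi)^n\ge e^{\Psi-C}\mu_t\quad\text{on } Y_t .$$

**Step 3.** *Comparison.* Let $G=\{\varphi_t<\Psi-C\}$. By (2.1) and the comparison principle,
$$\int_Ge^{\Psi-C}d\mu_t\le\int_Ge^{\varphi_t}d\mu_t<\infty .$$
Thus $\mu_t(G)=0$. The density of $\mu_t$ is positive almost everywhere, so $\varphi_t\ge\Psi-C\ge\Phi-C$ almost everywhere. The inequality then holds everywhere, as these functions are quasi-psh. ∎

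### 3.3. Consequences

*Proof of Corollary C.* The sets $Z_k$ are empty for $k>\kappa$, and $L_{Z_k}\le-C\log|s|$ for the other values of $k$. ∎

To compare with [DGG26, Theorem E], assume that $\Delta=0$ and that $X_0$ is irreducible. After a base change, take a semistable model realizing $\nu_{\mathcal X}$. An lc stratum $S$ dominating $\mathbb D$ has codimension at most $\nu_{\mathcal X}$, and one lying over $0$ has codimension at most $\nu_{\mathcal X}+1$. In both cases $n-\dim_\pi S\le\nu_{\mathcal X}$, so $\kappa\le n+\nu_{\mathcal X}$. Every lc stratum other than $Y_0$ lies in an exceptional divisor with $a_i=-1$, and $\kappa(Y_0)=0$. Hence $Z_1$ is contained in the non-klt locus used there.

**Example 3.4.** Let $X$ be smooth and let $\Delta=\sum(s_i=0)$ be a reduced snc divisor. Then $Z_{2j-1}=Z_{2j}$ is the locus where at least $j$ components meet, and
$$\sum_k\log L_{Z_k}=2\sum_i\log(-\log|s_i|)+O(1).$$
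The bound in Theorem B is therefore attained on all of $X$ in this case, by the classical asymptotics of the cusp metric [Kob84]. For smooth $\Delta\neq0$ the coefficient is $2$, whereas $n+\nu_X=n+1$.

## 4. Upper bounds

The upper bound is a local statement, so it also applies to the solutions constructed in [DFS23].

**Theorem 4.1.** *Let $Z$ be an lc center of a quasi-projective lc pair $(X,\Delta)$, let $x$ be a general point of $Z$, and let $\mu$ be an adapted measure. Let $\varphi$ be psh near $x$. Assume that on $X_{\rm reg}\setminus\operatorname{Supp}\Delta$ it is smooth and satisfies $(dd^c\varphi)^n\ge e^\varphi\mu$. Then $\varphi\le-\kappa(Z)\log L_Z+C$ near $x$.*

The main step is a Harnack inequality, which carries a large value of $\varphi$ from an arbitrary divisor over $Z$ to an lc stratum. It is an analytic counterpart of Izumi's inequality [Izu85]. We prove it with Moser's logarithmic energy estimate; related arguments appear in [Li20].

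### 4.1. Shells and cells

Put $d=\dim Z$ and $n'=n-d$. Choose a log resolution $f:Y\to X$, with snc divisor $E=\sum E_i$, such that $f^{-1}(Z)=\bigcup_{i\in I}E_i$. Let $s_i$ define $E_i$, and set
$$w_i=-\log|s_i|\ge1,\qquad L=\sum_{i\in I}w_i\asymp L_Z .$$

By *general* we mean that $Z$ is smooth at $x$ and that every stratum of $E$ contained in $f^{-1}(Z)$ is smooth over $Z$ along $f^{-1}(x)$. This is no condition when $Z$ is a point.

Let $p$ be a holomorphic map from a neighborhood of $x$ to $\mathbb C^d$ that restricts to coordinates on $Z$ centered at $x$. The fiber $f^{-1}(x)$ is compact, and it is connected because $X$ is normal. Cover it by finitely many charts $(p,z_1,\dots,z_{n'})$, centered at its points, in which $E=\{z_1\cdots z_k=0\}$ for some $k$ depending on the chart. Call $z_a$ *central* if $\{z_a=0\}\subset f^{-1}(Z)$.

After shrinking the base and rescaling, each chart contains $\{|p|\le1,\ |z_j|\le1\}$. Moreover, for $L_0$ large, the sets $\{|z_j|<1/2\ \forall j\}$ cover the tube
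$$\mathcal T=\{|p|<1,\ L>L_0\},$$
on which $\varphi$ is bounded above. If $d=0$, all terms involving $p$ are dropped.

Fix $p_0$ with $|p_0|<1$, put $\delta=1-|p_0|$, and let $\lambda\ge\lambda_0$, where $\lambda_0$ is a large constant. All constants below are independent of $p_0$ and $\lambda$.

Choose $A\ge4$ with the following property. Every point of $\mathcal T$ with $L\ge\lambda$ lies in a chart where all $|z_j|<1/2$ and some central coordinate has $|z_a|\le e^{-4\lambda/A}$. A chart and a central coordinate $z_a$ define a *cell*, given by $|p-p_0|<\delta/4$ and
$$e^{-A\lambda}<|z_a|<e^{-\lambda/A},\qquad e^{-A\lambda}<|z_j|<1\ \ (j\le k,\ j\ne a),\qquad|z_j|<1\ \ (j>k).$$

Define the *shells*
$$\Sigma_B=\big\{|p-p_0|<(\tfrac12-\tfrac1B)\delta,\quad L>\lambda/B,\quad w_i<B\lambda\ \ \forall i\big\}.$$
They are relatively compact in $Y\setminus E$. Fix $B>2A$; for $\lambda_0$ large, $\Sigma_B$ contains all the cells.

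With $\omega_Y$ a Kähler form on $Y$, consider the closed form
$$\Theta=\delta^{-2}dd^c|p|^2+C_0\lambda^{-1}\omega_Y+\lambda^{-2}\sum_idd^c(w_i^2).$$
We have $dd^c(w_i^2)=2dw_i\wedge d^cw_i+2w_i\,dd^cw_i$, and $\pm dd^cw_i\le C\omega_Y$ off $E$. So for $C_0$ large, $\Theta$ is Kähler on $\Sigma_{B+n}$, and in each chart
$$\Theta\asymp\delta^{-2}|dp|^2+\lambda^{-1}\sum_{j\le n'}|dz_j|^2+\lambda^{-2}\sum_{j\le k}|dz_j/z_j|^2 .\tag{4.1}$$

Let $\sigma=\lambda^{n'}\Theta^n$. By (4.1), every cell, as well as $\Sigma_{B+n}$, has $\sigma$-measure $\asymp1$. Taking products of fixed cut-off functions of $(p-p_0)/\delta$, $L/\lambda$ and $w_i/\lambda$, we obtain functions $\eta_j$, for $0\le j<n$, such that
$$\mathbf 1_{\Sigma_{B+j}}\le\eta_j\le 1,\quad\operatorname{Supp}\eta_j\Subset\Sigma_{B+j+1},\quad|d\eta_j|_\Theta\le C,\quad\pm dd^c\eta_j\le C\Theta .\tag{4.2}$$

### 4.2. Poincaré and Harnack inequalities

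**Lemma 4.2.** *For every smooth function $g$ on $\Sigma_B$ there is a number $g_0$ such that, for every cell $Q$,*
$$\int_Q|g-g_0|^2d\sigma\le C\int_{\Sigma_B}|dg|_\Theta^2\,d\sigma .$$

*Proof.* For the metric on the right of (4.1), a cell is a Riemannian product. We first check that each factor has bounded Poincaré constant. This is clear for the ball in the variable $p$ and for the disks.

On an annulus, write $z=e^{-w+i\vartheta}$, where $w$ ranges over an interval of length at most $A\lambda$. The area form is $(\lambda^{-1}e^{-2w}+\lambda^{-2})\,dw\,d\vartheta$. Its density is at most $2/\lambda$, and its total mass is $O(1/\lambda)$. By conformal invariance, the Dirichlet energy is $\mathcal D=\int(g_w^2+g_\vartheta^2)\,dw\,d\vartheta$. The circle means $\bar g(w)$ satisfy
$$\int|g-\bar g|^2\,dw\,d\vartheta\le\mathcal D,\qquad|\bar g(w)-\bar g(w')|^2\le A\lambda\,\mathcal D .$$
These two bounds give a uniform Poincaré inequality on the annulus. Poincaré inequalities pass to products and to uniformly equivalent metrics, so one holds on each cell.

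It remains to compare the means of $g$ on different cells. Two cells in the same chart overlap in a set of $\sigma$-measure at least $c$.

Suppose next that the unit polydisks of two charts share a point of $f^{-1}(x)$. They then share such a point that lies on a single component $E_i$ of $E$, with $i\in I$. A fixed neighborhood of this point, intersected with $\{|p-p_0|<\delta/4,\ \lambda/2<w_i<\lambda\}$, lies in a cell of each chart and has $\sigma$-measure at least $c$. Here we use that the base was taken small enough.

Since $f^{-1}(x)$ is connected, any two cells are joined by a chain of bounded length with overlaps of measure at least $c$. The lemma follows. ∎

**Proposition 4.3.** *Let $u\le0$ be psh on $\mathcal T'=\{|p-p_0|<\delta/2,\ L>\lambda/(B+n)\}$ and smooth off $E$. Suppose that $u(y_0)\ge-C_1$ at a point with $p(y_0)=p_0$ and $L(y_0)\ge\lambda$. Then, for every cell $Q$,*
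$$\int_Q\log^2(1-u)\,d\sigma\le C,$$
*where $C$ depends on $C_1$.*

*Proof.* The function $g=-\log(1-u)$ satisfies $dd^cg\ge dg\wedge d^cg$. Multiply by $\eta_0^2\Theta^{n-1}$ and integrate by parts. The Cauchy–Schwarz inequality and (4.2) give
$$\int\eta_0^2|dg|_\Theta^2\,d\sigma\le4\int|d\eta_0|_\Theta^2\,d\sigma\le C .$$
By Lemma 4.2, it is enough to find one cell on which $u\ge-C$ on a set of $\sigma$-measure at least $c$. This forces $|g_0|\le C$.

Choose a chart and a central coordinate with $|z_j(y_0)|<1/2$ for all $j$ and $|z_a(y_0)|\le e^{-4\lambda/A}$. Let $Q_0$ be the corresponding cell. For $\lambda/A<s<2\lambda/A$, the product
$$\{|p-p_0|<\delta/4\}\times\{|z_a|\le e^{-s}\}\times\{|z_j|<1,\ j\ne a\}$$
lies in $\mathcal T'$, and $y_0$ lies in the concentric product of half the size. Since $u\le0$, the sub-mean value and Poisson inequalities show that the mean of $u$ over the subset $\{|z_a|=e^{-s}\}$ is at least $-C$.

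Averaging over $s$ gives $\int(-u)\,d\sigma'\le C$. Here $\sigma'$ is the product of the normalized Lebesgue measures in $p$, in the $z_j$ with $j\ne a$, and in $\log z_a$. Thus $\sigma'(u\ge-2C)\ge1/2$. The complement of $Q_0$ has $\sigma'$-measure $O(e^{-2A\lambda})$, and $\sigma'\le C\sigma$ on $Q_0$ by (4.1). This gives the required set. ∎

### 4.3. Proof of Theorem 4.1

Write $r=r(Z)$, so that $\kappa(Z)=n'+r$.

**Step 1.** *Choice of the scale.* As in Ahlfors' proof of the Schwarz lemma, we consider a penalized function. For $R>1$, let
$$H_R=\varphi+\kappa(Z)\log\min(L,R)+2d\log(1-|p|)\quad\text{on }\mathcal T .$$
It is bounded above, and we must bound it independently of $R$.

Pick $y_0$ with $H_R(y_0)\ge\sup H_R-1$. Set $p_0=p(y_0)$ and $\lambda=\min(L(y_0),R)$. If $\lambda\le\lambda_0$, there is nothing to prove. Otherwise, on $\mathcal T'$ we have $1-|p|\ge\delta/2$ and $\min(L,R)\ge\lambda/(B+n)$. Hence
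$$u=\varphi-\varphi(y_0)-C_1\le0\quad\text{on }\mathcal T'$$
for a uniform constant $C_1$, and Proposition 4.3 applies to $u$.

**Step 2.** *A lower bound for the mass.* Let $S$ be an lc stratum of codimension $r$ with $f(S)=Z$. In a chart meeting $S\cap f^{-1}(x)$, write $S=\{z_1=\dots=z_r=0\}$. One of these $r$ coordinates is central, because $S\subset f^{-1}(Z)$. So the set
$$P=\big\{|p-p_0|<\delta/4,\quad e^{-\lambda}<|z_j|<e^{-\lambda/2}\ \ (j\le r),\quad\tfrac12<|z_j|<1\ \ (j>r)\big\}$$
lies in a cell. By (4.1), $\sigma(P)\asymp1$. The divisors $\{z_j=0\}$ with $j\le r$ have discrepancy $-1$, so $\mu\asymp\delta^{2d}\lambda^r\sigma$ on $P$.

By Proposition 4.3 and Chebyshev's inequality, there is a uniform $C_2$ such that $P'=P\cap\{u>-C_2\}$ has $\sigma(P')\ge c$. Therefore
$$\int_{P'}(dd^c\varphi)^n\ge\int_{P'}e^\varphi d\mu\ge c\,e^{\varphi(y_0)}\delta^{2d}\lambda^r .\tag{4.3}$$

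**Step 3.** *An upper bound for the mass.* Let $v=\max(u,-C_2)$. Integrating by parts against $\eta_j$ and using (4.2), we get the Chern–Levine–Nirenberg inequalities
$$\int_{\Sigma_{B+j}}(dd^cv)^{n-j}\wedge\Theta^j\le C\int_{\Sigma_{B+j+1}}(dd^cv)^{n-j-1}\wedge\Theta^{j+1},\qquad0\le j<n .$$
Since $v=u$ on the open set $P'$,
$$\int_{P'}(dd^c\varphi)^n\le C\int_{\Sigma_{B+n}}\Theta^n\le C\lambda^{-n'} .$$
Together with (4.3), this says that $H_R(y_0)\le C$. Letting $R\to\infty$ proves the theorem on $\mathcal T\cap\{|p|<1/2\}$. ∎

### 4.4. Proof of Theorem D

The Kähler–Einstein potential is smooth on $X_{\rm reg}\setminus\operatorname{Supp}\Delta$ [BG14]. After adding a local potential of $\omega$, it satisfies the hypotheses of Theorem 4.1. This proves (1).

If $Z$ is a component of the non-klt locus, its general point $x$ lies on no other lc center. Near $x$, the set $Z_k$ equals $Z$ for $k\le\kappa(Z)$ and is empty for larger $k$. So Theorem B gives the lower bound in (2).

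For (3), take $Z$ with $\kappa(Z)=\kappa$. Choose a holomorphic disk centered at a general point of $Z$ and not contained in $(s=0)$. Near its center we have $L_Z\asymp-\log|s|$ along the disk. By (1), $\varphi\le-\kappa\log(-\log|s|)+C$ there, which excludes any smaller coefficient. ∎
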